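\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\eh}{\mathrm{\acute{e}h}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\dR}{\mathrm{dR}}
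\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cOm}{\check{\Omega}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\begin{document}

\title[Higgs bundles of local systems on singular varieties]{Higgs bundles of $p$-adic local systems on singular rigid-analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

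\begin{abstract}
Let $X$ be a proper seminormal rigid-analytic variety over an algebraically closed $p$-adic field, with otherwise arbitrary singularities. We prove that the Higgs bundle attached to a representation of $\pi_1^{\et}(X)$, or to any $\Qp$-local system, is a vector bundle on $X$ itself, and that its Higgs field has coefficients in the K\"ahler differentials modulo torsion. The functor of Faltings and Heuer from representations to Higgs bundles therefore exists on $X$ in its classical form, without the $\eh$-site used by Cai and Liu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete algebraically closed extension $C$ of $\Qp$. On a smooth projective curve, Faltings \cite{Fal} attached a Higgs bundle to each continuous $C$-linear representation of the \'etale fundamental group. Abbes, Gros and Tsuji \cite{AGT} developed his theory for small objects in higher dimension, and Heuer \cite{Heu} extended it to all smooth proper rigid-analytic varieties. Cai and Liu \cite{CL} then removed the smoothness assumption by changing the target: they identify the pro-\'etale vector bundles on a proper $X$ with Higgs bundles on the $\eh$-site of $X$. Such an object is a compatible family of Higgs bundles on all smooth varieties over $X$, and in general it does not come from a vector bundle on $X$. In this article we show that for local systems no change of target is needed.

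\begin{theorem}[Corollary \ref{cor.reps}]\label{introthm.reps}
Let $X$ be a connected, proper, seminormal rigid-analytic variety over $C$. Fix a generic lift of $X$ (Definition \ref{def.generic}) and an exponential $\Exp:C\to 1+\fm_C$. Then there is a fully faithful exact tensor functor
\[
\Rep_C(\pi_1^{\et}(X))\hookrightarrow \Higgs(X),
\]
and its essential image is closed under extensions.
\end{theorem}

Generic lifts always exist. If $X$ is defined over a discretely valued field with perfect residue field, one can use the canonical lift to $B^+_\dR$. Seminormalization does not change the fundamental group, so the theorem applies to the representations of every connected proper variety. The target is the following category of coherent sheaves.

\begin{definition}
Let $X$ be reduced. Write $\cOm^j_X$ for the quotient of the sheaf $\Omega^j_X$ of K\"ahler differentials by the sections that vanish on the smooth locus. An object of $\Higgs(X)$ is a vector bundle $E$ on $X$ with an $\OO_X$-linear map $\theta:E\to E\otimes\cOm^1_X(-1)$ such that $\theta\wedge\theta=0$ in $\End(E)\otimes\cOm^2_X(-2)$.
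\end{definition}

For seminormal $X$ this is a full subcategory of $\Higgs(X_\eh)$. Theorem \ref{introthm.reps} follows from a criterion for lying in it. Call a pro-\'etale vector bundle \emph{liftable} if, near each classical point of $X$, it is the reduction of a $\BB^+_\dR$-local system.

\begin{theorem}[Theorems \ref{thm.simpson} and \ref{thm.descent}]\label{introthm.descent}
Let $X$ be proper and seminormal. A generic lift and an exponential define an equivalence $S:\Vect(X_\proet)\to\Higgs(X_\eh)$. If $V$ is liftable, then $S(V)$ lies in $\Higgs(X)$.
\end{theorem}

The first assertion is a version of the main theorem of \cite{CL}. The second is the new one. It applies to every $\overline{\mathbb{Q}}_p$-local system, with or without a lattice, and it assumes neither that $X$ is algebraic nor that $S(V)$ is semistable. It is false without liftability and false without seminormality (Examples \ref{ex.cone} and \ref{ex.cusp}).

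\begin{remark}
The closest results we know of are over the complex numbers. Simpson \cite{Sim} treats singular spaces through simplicial resolutions, as \cite{CL} does. Greb, Kebekus, Peternell and Taji \cite{GKPT} obtain locally free Higgs sheaves on projective varieties with klt singularities, using the minimal model program, and their Higgs fields have coefficients in the reflexive differentials. Zhang, Zhang and Zhang \cite{ZZZ} extend this to K\"ahler spaces, where they descend harmonic bundles by means of a period map. In the $p$-adic setting, W\"urthen \cite{Wur} goes in the other direction, from vector bundles with numerically flat reduction on seminormal varieties to representations.
\end{remark}

Guo's Hodge--Tate decomposition \cite{Guo} describes the \'etale cohomology of a singular variety through its Deligne--Du Bois complexes. In degree one, Theorem \ref{introthm.reps} lets us do without them, for arbitrary coefficients.

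\begin{theorem}[Corollary \ref{cor.reps}]\label{introthm.H1}
Let $(E,\theta)$ be the image of $\rho$ under the functor of Theorem \ref{introthm.reps}. Then
\[
H^1(\pi_1^{\et}(X),\rho)\simeq \mathbb{H}^1\bigl(X,\ E\to E\otimes\cOm^1_X(-1)\to E\otimes\cOm^2_X(-2)\bigr).
\]
In particular $H^1_\et(X,\Qp)\otimes C\simeq H^1(X,\OO_X)\oplus H^0(X,\cOm^1_X)(-1)$.
\end{theorem}

We also deduce that a Higgs bundle on a normal variety comes from a representation exactly when its pullback to a resolution does (Corollary \ref{cor.normal}), and we obtain a smoothness criterion (Corollary \ref{cor.smooth}).

To prove Theorem \ref{introthm.descent}, we must trivialize the Higgs bundle on the formal neighborhood of each fibre $F$ of a resolution. The obstructions lie in higher direct images of the structure sheaf, which can be large, and we do not attempt to control these groups. We use the $\BB^+_\dR$-local system to deform the Higgs bundle to a $t$-connection near $F$. After inverting $t$ this is a flat connection which is trivial on $F$, and hence on its formal neighborhood. So the $t$-connection is a family of $B^+_\dR$-lattices in a fixed $B_\dR$-vector space, constant along $F$. Such a family stays in the big cell of the affine Grassmannian, where every lattice has a preferred basis. This basis descends the bundle. If $g$ is its matrix, the formula $t\,g^{-1}dg$ shows that the Higgs field is a K\"ahler form.

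The same use of the big cell occurs for harmonic maps \cite{DPW} and semi-infinite Hodge structures \cite{Bar}, and the family of lattices is a formal analogue of Daniel's period map \cite{Dan}. The $p$-adic case has an extra difficulty. The big cell depends on a complement to $B^+_\dR$ in $B_\dR$, and $B^+_\dR$ is not a topological $C$-algebra. Generic lifts are designed to supply, at each point of $X$, a subfield of $B^+_\dR$ over which both the complement and the lifted fibre are defined.

\begin{remark}
We do not determine the essential image in Theorem \ref{introthm.reps}; for smooth $X$ this is the question of Faltings discussed in \cite[\S1]{Heu}. We prove Theorem \ref{introthm.descent} only for generic lifts, and for the version of Heuer's twisting construction given in Section \ref{sec.simpson}.
\end{remark}

\subsection{Organization of the article}
Section \ref{sec.lifts} constructs generic lifts and shows that representations are liftable. Section \ref{sec.simpson} sets up the correspondence in a form that can be restricted to formal neighborhoods. Section \ref{sec.period} constructs the family of lattices along a fibre. Section \ref{sec.descent} proves the descent theorem and its consequences.

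\begin{convention}
A rigid-analytic variety is an adic space locally of finite type over $\Spa(C,\OO_C)$. We identify pro-\'etale vector bundles with $v$-vector bundles \cite[Theorem 3.5.8]{KL}, and we write $\hO$ for the completed structure sheaf. A morphism is projective if it is proper and has a relatively ample line bundle. Over an affinoid base we apply relative GAGA \cite{Con} to such morphisms without comment.

We fix a compatible system $\epsilon$ of $p$-power roots of unity, set $t=\log[\epsilon]$, and omit Tate twists from now on. Put $B=B^+_\dR$, $B_N=B/t^N$ and $\BB_N=\BB^+_\dR/t^N$. A map to $B$ is continuous if its reduction to each Banach algebra $B_N$ is continuous. A \emph{lifted variety} is a smooth variety $Y$ with a compatible system $\mathbb{Y}$ of smooth lifts to the $B_N$. Morphisms of lifted varieties come with lifts. We regard $\OO_{\mathbb{Y}}$ as a $t$-adically complete sheaf on $Y$. An exponential is a continuous homomorphism $\Exp:C\to1+\fm_C$ that splits the logarithm, and we fix one throughout.
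\end{convention}

\section{Generic lifts of varieties and representations}\label{sec.lifts}

\subsection{Recollection of comparison and descent}
We rely on the following known results.

\begin{proposition}\label{prop.known}
\begin{enumerate}
\item \cite[Theorem 3.17]{SchSurvey} If $Z$ is proper over $C$, then $H^i_\et(Z,\mathbb{F}_p)$ is finite, and $H^i_\et(Z,\mathbb{F}_p)\otimes\OO_C/p\to H^i_\et(Z,\OO^+/p)$ is an almost isomorphism.
\item \cite[Theorem 8.2.3]{KL} If $X$ is seminormal, then $\hO(U)=\OO(U)$ for all open $U\subset X$.
\item \cite{Tem1,Tem2} Let $\mathcal{Z}$ be a quasi-compact rigid space in characteristic zero with a coherent ideal $I$. There is a projective surjection $\cY\to\mathcal{Z}$ with $\cY$ smooth, such that on each connected component of $\cY$ the ideal $I\OO_\cY$ is zero or defines a divisor with strict normal crossings support. We call $\cY$ a log resolution.
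\item \cite[\S2]{BH} In characteristic zero, a proper morphism from a smooth rigid space to a reduced one is smooth over a dense Zariski open subset of the target.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem.seminormal}
Let $X$ be seminormal and quasi-compact. Let $Y_0\to X$ and $Y_1\to Y_0\times_XY_0$ be proper surjections with $Y_0,Y_1$ smooth, and write $q_i:Y_i\to X$. Then $\OO_X=\eq(q_{0*}\OO\rightrightarrows q_{1*}\OO)$, and $\cOm^j_X$ is the image of $\Omega^j_X$ in $q_{0*}\Omega^j_{Y_0}$. Pullback defines a fully faithful functor $\Higgs(X)\to\Higgs(X_\eh)$.
\end{lemma}
\begin{proof}
Proper surjections are $v$-covers, so the first claim follows from Proposition \ref{prop.known}(2). A form that vanishes on $Y_0$ vanishes on the smooth locus of $X$, by generic smoothness. Conversely, a form that vanishes on the smooth locus vanishes on a resolution $X'$ of $X$. For any smooth affinoid $Y\to X$ it then vanishes on a resolution of $X'\times_XY$, hence on $Y$ by generic smoothness. So the pullback functor is defined, and the first two claims show that it is fully faithful.
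\end{proof}

\subsection{Generic lifts}
Let $X$ be proper, and let $K\subset C$ be a complete discretely valued subfield with perfect residue field. The inclusion lifts canonically to $K\to B$. A \emph{model} of $X$ over $K$ consists of a $K$-affinoid $\cS=\Spa A$, a proper morphism $\cX\to\cS$, a continuous $K$-homomorphism $s:A\to C$, and an identification of $X$ with the fibre over $s$. Models exist for suitable $K$ \cite[Corollary 13.16]{BMS}. Fix such a $K$.

\begin{lemma}\label{lem.factor}
Every continuous $K$-homomorphism $R\to C$ from a $K$-affinoid algebra factors as $R\to A'\hookrightarrow C$, where $A'$ is a smooth $K$-affinoid domain, the second map is continuous and injective, and $\dim A'\le\dim R$.
\end{lemma}
\begin{proof}
Choose a factorization through an affinoid algebra of least dimension, and divide by the kernel of the map to $C$. The $C$-point now lies in the smooth locus. Pass to a connected affinoid neighborhood of it in that locus. The map to $C$ remains injective, since the dimension is minimal.
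\end{proof}

Call a model \emph{minimal} if $\dim A$ is as small as possible, $A$ is a smooth domain, and $s$ is injective. Minimal models exist by the lemma. As $A$ is smooth, $s$ lifts to a continuous $K$-homomorphism $\tilde s:A\to B$.

\begin{definition}\label{def.generic}
A \emph{generic lift} of $X$ consists of a minimal model, a lift $\tilde s:A\to B$, and a $2$-truncated $\eh$-hypercover $\cX_\bullet\to\cX$ whose terms are smooth over $K$ and projective over $\cX$. We require $\cX_0$ to contain, as a union of components, a resolution of $\cX_{\mathrm{red}}$ whose exceptional locus is a strict normal crossings divisor.
\end{definition}

Such hypercovers exist by resolution of singularities. The point $s$ lies in every nonempty Zariski open subset of $\cS$, so $\cX_i\to\cS$ is smooth above $s$. Base change along $\tilde s$ gives lifted varieties $X_0,X_1,X_2$, which form a truncated $\eh$-hypercover of $X$. This is how lifts are obtained in \cite[\S7.4]{Guo} and \cite{CL}. We have added minimality for the sake of the next statement.

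\begin{proposition}\label{prop.extend}
Suppose that $s$ factors as $A\to A'\xrightarrow{s'}C$, with $A'$ a smooth $K$-affinoid domain and $s'$ continuous and injective. Then $\tilde s$ extends to a continuous lift $\tilde s':A'\to B$ of $s'$. This lift extends to an embedding $\mathrm{Frac}(A')\subset B$.
\end{proposition}
\begin{proof}
It suffices to show that $\Spa A'\to\cS$ is smooth at $s'$. The lift then exists, and it sends nonzero elements to units because $s'$ is injective.

Let $e$ be the generic rank of $\Omega^1_A\otimes_AA'\to\Omega^1_{A'}$. It is also the rank at $s'$, and we must show that $e=\dim A$. Choose $a_1,\dots,a_e\in A$ with independent differentials at $s'$. Complete them to \'etale coordinates $a_1,\dots,a_e,b_1,\dots,b_n$ on an affinoid neighborhood $\cN$ of $s'$. On $\cN$ we have $da\wedge da_1\wedge\dots\wedge da_e=0$ for every $a\in A$.

Let $L$ be the algebraic closure of $K(s(a_1),\dots,s(a_e))$ in $C$, and let $N$ be the smooth $\widehat L$-affinoid cut out of $\cN_{\widehat L}$ by the equations $a_i=s(a_i)$. Every $a\in A$ has zero differential on $N$, so it is constant on each connected component. Let $N^0$ be the component to which the $C$-point $s'$ maps. Then $a=s(a)$ on $N^0$ for all $a\in A$.

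The $b_j$ define an \'etale map from $N^0$ to affine space, and $L$ is dense in $\widehat L$. So $N^0$ has an $\widehat L$-point $z$ with all $b_j(z)\in L$. The coordinates of $z$ generate a field of transcendence degree at most $e$ over $K$. Hence $z$ lies on a closed $K$-subspace $\cN'\subset\cN$ of dimension at most $e$. Since $z$ restricts to $s$ on $A$, the base change of $\cX$ to $\cN'$ is a model of $X$. Minimality gives $\dim A\le e$.
\end{proof}

\subsection{Lifts of representations}

\begin{definition}
A pro-\'etale vector bundle $V$ on $X$ is \emph{liftable} if each $x\in X(C)$ has an open neighborhood $U$ with a compatible system of finite locally free $\BB_N$-modules $\cM_N$ on $U_v$, for $N\geq1$, such that $\cM_1=V|_U$.
\end{definition}

Let $L\subset C$ be a finite extension of $\Qp$ and $\mathbb{L}$ a pro-\'etale $L$-local system. Then $\mathbb{L}\otimes_L\hO$ is liftable, with $\cM_N=\mathbb{L}\otimes_L\BB_N$. Coefficients in $C$ need an argument. For connected $X$, let $\widetilde X\to X$ be the universal pro-finite-\'etale cover and $\Pi=\pi_1^\et(X)$. A continuous representation $\rho$ of $\Pi$ defines a bundle $V_\rho$ by descent from $\widetilde X$.

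\begin{proposition}\label{prop.reps}
Let $X$ be proper and connected. The functor $\rho\mapsto V_\rho$ on $\Rep_C(\Pi)$ is fully faithful, its essential image is closed under extensions, and every $V_\rho$ is liftable.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop.known}(1) to the finite \'etale covers of $X$ and pass to the limit. Since $\widetilde X$ is simply connected, we get $H^0(\widetilde X,\hO)=C$ and $H^1(\widetilde X,\hO)=0$. The first equality identifies $\Rep_C(\Pi)$ with the bundles that are trivial on $\widetilde X$. The second shows that these are closed under extensions.

For the last claim we may assume that $\rho$ takes values in $\GL_r(\OO_C)$. Let $k$ be the residue field of $C$, and fix $W(k)\subset\OO_C$. The reduction $\bar\rho$ has finite image. By Proposition \ref{prop.known}(1), $\mathrm{Hom}(H,\mathbb{F}_p)$ is finite for every open $H\subset\Pi$. So the framed deformation ring $R^\square$ of $\bar\rho$ is a complete noetherian local $W(k)$-algebra \cite{Maz}.

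The image of $\rho$ modulo $p^n$ is finite, and its entries generate an artinian local $W(k)$-subalgebra of $\OO_C/p^n$ with residue field $k$. Hence $\rho$ is induced by a continuous map $R^\square\to\OO_C$. This map factors through an affinoid in the generic fibre of $R^\square$, and by Lemma \ref{lem.factor} through a smooth affinoid algebra over $W(k)[1/p]$. Lifting the latter to $B$ gives a continuous $\tilde\rho:\Pi\to\GL_r(B)$ that reduces to $\rho$. Descending $\BB_N^r$ from $\widetilde X$ by means of $\tilde\rho$ gives $\cM_N$.
\end{proof}

\section{Twisting and the $p$-adic Simpson correspondence}\label{sec.simpson}

The construction in this section is Heuer's twist by a line bundle on the spectral cover \cite{Heu}. We phrase it with torsors, which makes the compatibility with pullback explicit. Exponentiating through the comparison theorem goes back to the rank one case \cite{HeuLine}. The $\mu_{p^\infty}$-ambiguity that it removes is the one encoded by the Simpson gerbe of Bhatt and Zhang \cite[\S4]{Bha}.

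\subsection{Recollection of geometric Sen theory}
A toric chart $T_1,\dots,T_d$ on a smooth affinoid $Y=\Spa R$ gives a perfectoid cover $Y_\infty=\Spa R_\infty$ with group $\Gamma=\bigoplus\mathbb{Z}_p\gamma_i$. Put $\partial_i=T_i\,\partial/\partial T_i$.

\begin{proposition}[\cite{RC}, {\cite[Theorem 4.8]{Heu}}]\label{prop.sen}
Every pro-\'etale vector bundle $V$ on a smooth variety $Y$ has a Higgs field $\theta_V:V\to V\otimes\Omega^1_Y$, its Sen field, which is functorial in $V$ and $Y$. \'Etale locally there are a toric chart and a Higgs bundle $(E_0,\theta)$, with all eigenvalues of the $\theta(\partial_i)$ bounded by $|p|^2$, such that
\[
V(Y_\infty)=E_0\otimes_RR_\infty,\qquad \gamma_i=\exp(\theta(\partial_i))\otimes\gamma_i .
\]
Whenever $V$ has this form, $\theta_V=\theta\otimes1$. (This fixes our sign convention.)
\end{proposition}

Let $Y$ be a lifted variety. For an affinoid perfectoid $W\to Y$, let $\cT_Y(W)$ be the set of continuous $B$-algebra maps $\OO_{\mathbb{Y}}\to\BB_2$ on $W$ that lift the structure map. This is the Higgs--Tate torsor of \cite{AGT}. It is a torsor under $T_Y\otimes\hO$, where a derivation $v$ acts by adding $tv$, and it is functorial in the lifted variety. A chart, lifted to $\mathbb{Y}$, gives the section $u_0:T_i\mapsto[T_i^\flat]$ over $Y_\infty$. It satisfies $\gamma_iu_0=u_0+\partial_i$.

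\subsection{Twisting by a spectral cover}
Put $\mathbb{U}=1+\hO^{\circ\circ}$. On the $v$-site, $\log:\mathbb{U}\to\hO$ is surjective with kernel $\mu_{p^\infty}$.

\begin{lemma}\label{lem.exp}
Let $Z$ be proper. To each $\hO$-torsor $\cP$ on $Z_v$ one can attach a $\mathbb{U}$-torsor $\Exp(\cP)$ with an equivariant map $\log:\Exp(\cP)\to\cP$, and to each $a\in\cP(Z)$ a section $\Exp(a)$ with logarithm $a$. This is compatible with sums of torsors and with pullback along maps of proper varieties.
\end{lemma}
\begin{proof}
Let $\underline C$ be the sheaf of continuous $C$-valued functions. By Proposition \ref{prop.known}(1), $R\Gamma(Z_v,\underline C)\to R\Gamma(Z_v,\hO)$ is an isomorphism. So extension of the structure group is an equivalence from $\underline C$-torsors to $\hO$-torsors. Compose its inverse with pushout along $\Exp:\underline C\to\mathbb{U}$.
\end{proof}

\begin{construction}\label{con.twist}
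Let $Y$ be a proper lifted variety. Let $(V,\theta)$ be a pro-\'etale vector bundle with its Sen field, or the pullback of a Higgs bundle to $Y_v$. A \emph{spectral cover} is a finite map $Z\to Y$ with a linear map $\tau:T_Y\to\OO_Z$ and an $\OO_Z$-module structure on $V$ for which $\tau(v)$ acts as $\theta(v)$. The scheme-theoretic support of $(V,\theta)$ in $T^*Y$ is one. Its points are the joint eigenvalues of $\theta$.

Let $\cP$ be the $\hO$-torsor on $Z$ obtained by pushing out $\cT_Y$ along $\tau$. For $W\to Y$ write $Z_W=Z\times_YW$, and set
\begin{align*}
\widetilde\cT(W)&=\{(u,\ell)\in\cT_Y(W)\times\Exp(\cP)(Z_W):\log\ell=\tau(u)\},\\
\widetilde T(W)&=\{(v,m)\in (T_Y\otimes\hO)(W)\times\mathbb{U}(Z_W):\log m=\tau(v)\}.
\end{align*}
As $Z\to Y$ is finite, a $\mu_{p^\infty}$-torsor on $Z_W$ is trivial \'etale locally on $W$. So $\widetilde\cT$ is a $\widetilde T$-torsor.

The group $\widetilde T$ acts on $V$ as follows. Work \'etale locally around a geometric point $w$ of $W$. Write $Z_W=\coprod Z_\alpha$, where each $Z_\alpha$ has one point over $w$, and let $V=\bigoplus V_\alpha$ be the corresponding decomposition. After shrinking, there are $m_\alpha\in\mathbb{U}(W)$ with $|m/m_\alpha-1|\le|p|^2$ on $Z_\alpha$. Let $(v,m)$ act on $V_\alpha$ by
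\[
\varepsilon(v,m)=m_\alpha\exp\bigl(\theta(v)-\log m_\alpha\bigr).
\]
The series converges because the eigenvalues of its argument are bounded by $|p|^2$. The result does not depend on the choices. So these maps glue to a homomorphism $\varepsilon:\widetilde T\to\mathrm{Aut}(V,\theta)$. We define $V^{\pm}$ to be the sheaf of maps $\phi:\widetilde\cT\to V$ with $\phi(g\tilde u)=\varepsilon(g)^{\pm1}\phi(\tilde u)$. Evaluation at a local section of $\widetilde\cT$ identifies $V^\pm$ with $V$. Thus $V^\pm$ is a pro-\'etale vector bundle, and it inherits $\theta$.

A morphism of spectral covers gives a map between the torsors $\widetilde\cT$, by pulling back $\ell$, and hence identifies the twists. Every spectral cover maps uniquely to each sufficiently large closed subspace of $T^*Y$ that is finite over $Y$. So $V^\pm$ is canonically independent of $Z$.
\end{construction}

\subsection{The correspondence for proper rigid-analytic varieties}

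\begin{theorem}[cf.\ {\cite{Heu,CL}}]\label{thm.simpson}
For a proper lifted variety $Y$, the rule $V\mapsto(V^+,\theta_V)$ is an exact tensor equivalence $S_Y:\Vect(Y_\proet)\to\Higgs(Y)$ with exact inverse. It commutes with pullback along morphisms of lifted varieties, compatibly with composition. For any proper $X$, a generic lift gives an exact tensor equivalence
\[
S:\Vect(X_\proet)\xrightarrow{\ \simeq\ }\Higgs(X_\eh).
\]
\end{theorem}
\begin{proof}
Take for $Z$ the support of $(V,\theta_V)$, and work in a chart as in Proposition \ref{prop.sen}. The torsor $\cP$ is given by the cocycle $\gamma_i\mapsto\tau(\partial_i)$. The cocycle $\gamma_i\mapsto\exp\tau(\partial_i)$ defines a lift of $\cP$ to a $\mathbb{U}$-torsor. It differs from $\Exp(\cP)$ by a $\mu_{p^\infty}$-torsor on $Z$, which is trivial after a further \'etale localization of $Y$. So $u_0$ lifts to a section $\tilde u_0\in\widetilde\cT(Y_\infty)$ with
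\[
\gamma_i\tilde u_0=(\partial_i,\exp\tau(\partial_i))\,\tilde u_0 .
\]
Evaluation at $\tilde u_0$ identifies $V^+$ with $E_0\otimes\hO$. Hence $(V^+,\theta_V)$ comes from a Higgs bundle on $Y$.

Conversely, any Higgs bundle $(E,\theta)$ satisfies the eigenvalue bound on a high enough level of a toric tower. The same computation shows that $(E\otimes\hO)^-$ has Sen field $\theta$. The two twists are therefore mutually inverse. They are functorial and exact, as one sees by using a single spectral cover for all the bundles involved.

For tensor products, use the spectral cover $(Z\times_YZ',\tau+\tau')$ and the section $(u,\ell\ell')$ attached to $(u,\ell)$ and $(u,\ell')$. For a morphism $Y'\to Y$, use the spectral cover $Z\times_YY'$ and the map $\cT_{Y'}\to\cT_Y$. Lemma \ref{lem.exp} gives the required isomorphisms and their compatibilities.

Finally, $v$-descent identifies $\Vect(X_\proet)$ with the descent data on the $2$-truncated hypercover $X_\bullet$. By the $\eh$-descent of Higgs bundles on smooth varieties \cite[\S2]{CL}, the same holds for $\Higgs(X_\eh)$. So the functors $S_{X_i}$ give $S$.
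\end{proof}

\section{Period lattices along a fibre}\label{sec.period}

In this section $X$ is proper with a fixed generic lift, $V$ is a liftable bundle of rank $r$, and $x\in X(C)$. Choose an affinoid neighborhood $U$ of $x$ on which $V$ has a lift $(\cM_N)$. Its fibre at $x$ is a free $B$-module $\cM_x$ of rank $r$. Write $S(V)=(E,\theta)$. By $v$-descent we regard $E$ as a $v$-vector bundle on $X$. Its pullback to each $X_i$ is an analytic vector bundle.

\subsection{Test varieties}

\begin{definition}
A \emph{test variety} is a quasi-compact lifted variety $Y$ with a morphism of lifted varieties to some $X_i|_U$, subject to the following conditions on the reduced fibre $F\subset Y$ over $x$.
\begin{enumerate}
\item $F$ is proper. On each connected component of $Y$, it is either the whole component or a strict normal crossings divisor. In the second case it comes with a lift to a relative strict normal crossings divisor in $\mathbb{Y}$.
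\item The pullback of $\theta$, as a section of $\End(E)\otimes\Omega^1_Y$, vanishes at every point of $F$.
\end{enumerate}
The lifted irreducible components of $F$ are its \emph{branches}. A morphism of test varieties is a morphism of lifted varieties over a map in $X_\bullet$ that sends each branch into a branch. We write $y\in\OO_{\mathbb{Y}}$ for a local equation of the union of the branches, so that $y=0$ on a component contained in $F$.
\end{definition}

The bundle $V$ is trivial on every smooth variety that maps to $x$, so $\theta$ pulls back to zero there. In particular, branches and their intersections are test varieties. Condition (2) also asks for vanishing in the normal direction. We arrange this by a ramified cover.

\begin{construction}\label{con.test}
Choose an affinoid open $\Spa R\subset\cX$ containing the image of $x$. By Lemma \ref{lem.factor}, the map $x:R\to C$ factors through an injection $s':A'\to C$ from a smooth affinoid domain. By Proposition \ref{prop.extend}, $\tilde s$ extends to $\tilde s':A'\to B$, and we obtain a subfield
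\[
\kappa=\mathrm{Frac}(A')\subset B .
\]
Put $R'=R\widehat\otimes_AA'$, $\cU'=\Spa R'$ and $I=\ker(R'\to A')$. The fibre of $\cU'$ over $s'$ is a neighborhood of $x$ in $X$, on which $I$ generates the ideal $\fm_x$ of $x$.

Let $\mathcal{W}$ be a log resolution of $I$ on $\cX_0\times_\cX\cU'$, and let $e\geq1$ bound the multiplicities of the divisor defined by $I$. Choose generators $f_1,\dots,f_m$ of $I$. Let $\cY_0$ be a log resolution of $I$ on the finite cover of $\mathcal{W}$ given by adjoining $2e$-th roots of the $f_j$. Let $\cY_1$ be a log resolution of $I$ on
\[
(\cY_0\times_{\cU'}\cY_0)\times_{\cX_0\times_\cX\cX_0}\cX_1 .
\]
Write $Y_i$ and $\mathbb{Y}_i$ for the base changes of $\cY_i$ along $s'$ and $\tilde s'$, restricted to the preimage of $U$.
\end{construction}

\begin{lemma}\label{lem.test}
After shrinking $U$, the two maps $Y_1\rightrightarrows Y_0$ are morphisms of test varieties over $X_1\rightrightarrows X_0$. The maps $Y_0\to X_0|_U$ and $Y_1\to Y_0\times_UY_0$ are projective and surjective.
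\end{lemma}
\begin{proof}
The second claim holds by construction. On each of $\mathcal{W},\cY_0,\cY_1$, the closed strata of the zero locus of $I$ are smooth over $K$ and proper over $\Spa A'$. Since $s'$ is injective, they are smooth over $\Spa A'$ above $s'$. So along the fibre over $x$ the three spaces are smooth over $\Spa A'$, and the divisors have relative normal crossings. By properness we can shrink $U$ so that this holds everywhere over $U$. The lifted maps to $X_i$ exist because $\tilde s'$ extends $\tilde s$. Branches map into branches because this is true over $K$. This proves (1).

For (2) it suffices to treat $Y_0$. Let $z\in Y_0(C)$ lie over $x$, and let $w$ be its image in the fibre of $\mathcal{W}$ over $s'$. If the component of $w$ maps to $x$, then $\theta$ vanishes on it. Otherwise let $y$ be a reduced equation of the divisor at $w$. The field $\theta$ kills the tangent space of each branch through $w$, so $\theta(w)$ is a multiple of $dy(w)$. At $z$ we have $y^e\in(f_1,\dots,f_m)\subset\fm_z^{2e}$. Hence $y\in\fm_z^2$, and $dy$ vanishes at $z$.
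\end{proof}

\subsection{A formal Riemann--Hilbert correspondence}
We use the period sheaf of \cite{LZ}, considered for general lifts in \cite{LMNQ}. Here is a direct description.

Let $Y$ be a lifted variety with a chart, and let $W\to Y$ be affinoid perfectoid. Consider the continuous $B$-algebra maps $\lambda:\OO(\mathbb{Y})\to\BB^+_\dR(W)$ that lift the structure map. If $\lambda_0$ is one of them, then they are exactly the maps
\[
\lambda(f)=\sum_{a\in\mathbb{N}^d}\lambda_0(\partial^af)\,\frac{(tu)^a}{a!},\qquad u\in\BB^+_\dR(W)^d .
\]
Let $\cA_N(W)\simeq\BB_N(W)[u_1,\dots,u_d]$ be the ring of $\BB_N(W)$-valued functions of $\lambda$ that are polynomial in $u$. It is generated by the functions $(\lambda(f)-\lambda_0(f))/t$. So it does not depend on $\lambda_0$ or on the chart, and it defines a sheaf $\cA_N$ on $Y_\proet$ that is functorial in the lifted variety.

The sheaf $\cA_N$ is an $\OO_{\mathbb{Y}}$-algebra through $f\mapsto\lambda(f)$. It has an integrable $\BB_N$-linear derivation
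\[
D=\sum_i\frac{\partial}{\partial u_i}\otimes d\log T_i:\cA_N\to\cA_N\otimes\Omega^1_{\mathbb{Y}} .
\]
This derivation sends $(\lambda(f)-\lambda_0(f))/t$ to $df$. So it is functorial too, and it restricts to $t\,d$ on $\OO_{\mathbb{Y}}$. The sheaf $\cA_1$ is the algebra of polynomial functions on $\cT_Y$. For $Y=\Spa R$ with a toric chart we have
\begin{equation}\label{eq.acyclic}
R\Gamma(Y_\proet,\cA_1)=R\Gamma(\Gamma,R_\infty[u])=R .
\end{equation}
Here $\gamma_iu_j=u_j-\delta_{ij}$. The computation does not involve the lift, and it is the one in \cite[proof of Proposition 6.16]{Sch}.

\begin{lemma}\label{lem.iota}
On a test variety $Y$ there are isomorphisms
\[
\iota:E\otimes\cA_1/y^n\xrightarrow{\ \simeq\ }V\otimes\cA_1/y^n\qquad(n\ge1),
\]
compatible with each other and with morphisms of test varieties. For a section $\phi$ of $E$ we have $D\iota(\phi)=\iota(\theta\phi)$.
\end{lemma}
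\begin{proof}
Let $Z\to X_i$ be the support of $(V,\theta_V)$, and let $\cP$ be its torsor. By condition (2), the pullback of $\tau$ to $T_Y$ vanishes at every point of $Z_F=Z\times_{X_i}F$. So on $(Z_F)_v$ the map $\tau:\cT_Y\to\cP$ is constant, and it defines a section $a\in\cP(Z_F)$. Since $Z_F$ is proper, Lemma \ref{lem.exp} gives a section $\Exp(a)$ of $\Exp(\cP)$ on $Z_F$.

Let $W\in Y_\proet$ be affinoid perfectoid and $u\in\cT_Y(W)$. The $\mu_{p^\infty}$-torsor $\log^{-1}(\tau(u))$ on $Z_W$ has the section $\Exp(a)$ over $\{y=0\}$. That locus is the cofiltered limit of the loci $\{|y|\le\delta\}$. So the section extends to a section $\ell_u$ over one of them, uniquely up to shrinking $\delta$ \cite[Proposition 14.9]{SchDiam}. Evaluation at $(u,\ell_u)$ gives an isomorphism $\iota_u:E\to V$ over $\{|y|\le\delta\}\subset W$.

For $v\in(T_Y\otimes\hO)(W)$ and small $\delta$, uniqueness gives $\ell_{u+v}=\exp(\tau(v))\,\ell_u$. Hence
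\[
\iota_{u+v}=\iota_u\circ\exp(\theta(v)).
\]
By condition (2), $\theta$ is divisible by $y$. Modulo $y^n$, the exponential is therefore a polynomial in $v$. Let $\mathbf{u}$ be the universal point of $\cT_Y$, with coordinates in $\cA_1$, and put
\[
\iota=\iota_u\circ\exp(\theta(\mathbf{u}-u)).
\]
This does not depend on $u$. As $\cA_1/y^n$ vanishes away from $F$, these maps glue over $Y_\proet$. Differentiating in $\mathbf{u}$ gives the formula for $D$. The sections $\Exp(a)$ are compatible with pullback, so $\iota$ is too.
\end{proof}

Write $\widehat{\mathbb{Y}}$ and $\widehat Y$ for the $y$-adic completions of $\mathbb{Y}$ and $Y$.

\begin{proposition}\label{prop.RH}
For each test variety $Y$ there is a vector bundle $\cE_Y$ of rank $r$ on $\widehat{\mathbb{Y}}$, with an integrable $t$-connection $\nabla$ and an isomorphism $(\cE_Y,\nabla)/t\simeq(E,\theta)|_{\widehat Y}$. These data commute with pullback along morphisms of test varieties. If $Y=F$, then $(\cE_Y,\nabla)=(\cM_x\otimes_B\OO_{\mathbb{Y}},\,t\,d)$, naturally in $Y$.
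\end{proposition}
\begin{proof}
We work on an affinoid with a toric chart on which $E$ is free. Put $\cN_{n,N}=\cM_N\otimes_{\BB_N}\cA_N/y^n$ and
\[
\cE_Y=\varprojlim_{n,N}H^0(Y_\proet,\cN_{n,N}).
\]
Suppose first that $y\ne0$. Then $y$ is a nonzerodivisor on $\hO$. Indeed, the objects of $Y_\proet$ have open image in $Y$, the set $F$ is nowhere dense, and perfectoid rings are uniform. So $\cN_{n,N}$ has a finite filtration whose graded pieces, indexed by the monomials $t^ay^b$, are copies of $V\otimes\cA_1/y$. By Lemma \ref{lem.iota} and \eqref{eq.acyclic}, each piece has cohomology $E(Y)/y$, concentrated in degree zero.

It follows that all transition maps in the limit are surjective. A basis of $E(Y)/y$ therefore lifts to $\cE_Y$. By comparing graded pieces, we see that the lift is a basis of each $H^0(\cN_{n,N})$ over $\OO(\mathbb{Y})/(t^N,y^n)$. So $\cE_Y$ is a vector bundle, and $\iota$ identifies $\cE_Y/t$ with $E|_{\widehat Y}$.

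The maps $D:\cN_{n+1,N}\to\cN_{n,N}\otimes\Omega^1_{\mathbb{Y}}$ define $\nabla$. It reduces to $\theta$ by Lemma \ref{lem.iota}.

If $y=0$, the same argument applies with the $t$-adic filtration alone. In that case $\cM_N=\cM_x\otimes_B\BB_N$, and \eqref{eq.acyclic} gives $H^0(\cA_N)=\OO(\mathbb{Y})/t^N$. This proves the last claim.

Finally, a morphism $f:Y'\to Y$ induces a horizontal map $f^*\cE_Y\to\cE_{Y'}$. By Lemma \ref{lem.iota} it is the identity of $E$ modulo $t$, so it is an isomorphism.
\end{proof}

\subsection{The period lattice}

\begin{proposition}\label{prop.lattice}
For each test variety $Y$ there is a unique compatible system of isomorphisms
\[
\alpha:(\cE_Y/y^n)[1/t]\xrightarrow{\ \simeq\ }\cM_x\otimes_B(\OO_{\mathbb{Y}}/y^n)[1/t]\qquad(n\geq1)
\]
that carries $\nabla$ to $t\,d$ and restricts on each branch to the identification of Proposition \ref{prop.RH}. It commutes with pullback. For $n=1$ it maps $\cE_Y/y$ onto $\cM_x\otimes_B\OO_{\mathbb{Y}}/y$.
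\end{proposition}
\begin{proof}
There is nothing to prove where $y=0$. Elsewhere, choose local coordinates $y_1,\dots,y_d$ on $\mathbb{Y}$ with $y=y_1\cdots y_k$, and let $\nabla_1,\dots,\nabla_d$ be the components of the connection $t^{-1}\nabla$. For $i\le k$ put $\mathcal{D}_i=\varprojlim_n(\cE_Y/y_i^n)[1/t]$. The operator
\[
\sum_{a\geq0}\frac{(-y_i)^a}{a!}\,\nabla_i^a
\]
converges on $\mathcal{D}_i$. It identifies $\mathcal{D}_i/y_i$ with $\ker\nabla_i$ and commutes with the other $\nabla_j$. So each $c\in\cM_x$, viewed as a horizontal section on the $i$-th branch, extends uniquely to a horizontal section $c_i\in\mathcal{D}_i$.

The sections $c_i$ and $c_j$ agree on the intersection of the two branches, by Proposition \ref{prop.RH}. Being horizontal, they agree on the completion along that intersection. The sequence
\[
0\to\OO_{\mathbb{Y}}/y^n\to\prod_i\OO_{\mathbb{Y}}/y_i^n\to\prod_{i<j}\OO_{\mathbb{Y}}/(y_i^n,y_j^n)
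\]
is exact, so the $c_i$ glue to a horizontal section of $\varprojlim_n(\cE_Y/y^n)[1/t]$. For $n=1$ the gluing takes place without inverting $t$. The resulting map $\cM_x\otimes\OO_{\mathbb{Y}}/y\to\cE_Y/y$ is an isomorphism, since it is one on each branch. By nilpotence we get isomorphisms for all $n$ after inverting $t$, and we let $\alpha$ be their inverses.

The same exact sequence gives uniqueness. A morphism sends each branch into a branch, so uniqueness gives compatibility with pullback.
\end{proof}

\section{Descent of Higgs bundles to seminormal varieties}\label{sec.descent}

\subsection{The descent theorem}

\begin{theorem}\label{thm.descent}
Let $X$ be a proper seminormal rigid-analytic variety with a generic lift, and let $V$ be a liftable pro-\'etale vector bundle on $X$. Then $S(V)$ belongs to $\Higgs(X)$.
\end{theorem}

We need two lemmas. Let $\kappa\subset B$ be a subfield, and choose a $\kappa$-linear retraction $\mathrm{pr}:B_\dR\to B$. It need not be continuous or multiplicative.

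\begin{lemma}\label{lem.bigcell}
Let $P$ be a $\kappa$-scheme of finite type. Let $\cE$ be a vector bundle on $P_B$ with an isomorphism $\alpha:\cE[1/t]\simeq\OO^r[1/t]$ whose restriction to $(P_{\mathrm{red}})_B$ maps $\cE$ onto $\OO^r$. Then $\cE$ has unique global sections $e_1,\dots,e_r$ such that $(1\otimes\mathrm{pr})\alpha(e_j)$ is the $j$-th standard vector. They form a basis of $\cE$, and they commute with pullback along morphisms of $\kappa$-schemes.
\end{lemma}
\begin{proof}
By uniqueness we may assume that $P=\Spec Q$. Let $\mathfrak{n}$ be the nilradical of $Q$. The map
\[
(1\otimes\mathrm{pr})\circ\alpha:\Gamma(P_B,\cE)\to(Q\otimes_\kappa B)^r
\]
is $Q$-linear and bijective modulo $\mathfrak{n}$. Its target is flat over $Q$ and $\mathfrak{n}$ is nilpotent, so it is bijective. This defines the $e_j$. They form a basis modulo $\mathfrak{n}$, hence a basis. Their defining property is preserved by pullback.
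\end{proof}

The second lemma lets us apply this to analytic objects. Keep the notation of Construction \ref{con.test}. The ideal $I^n$ cuts out a projective $A'$-scheme in $\cY_i$. Let $P_{i,n}$ be its generic fibre, a projective $\kappa$-scheme. Let $F_{i,n}\subset Y_i$ and $\mathbb{F}_{i,n}\subset\mathbb{Y}_i$ be defined by $I^n$. Then $F_{i,n}$ is the analytification of $(P_{i,n})_C$, and the base change of $(P_{i,n})_{\mathrm{red}}$ to $B$ corresponds to the union of the branches.

\begin{lemma}\label{lem.gaga}
Vector bundles on $(P_{i,n})_B$ are equivalent to vector bundles on $\mathbb{F}_{i,n}$.
\end{lemma}
\begin{proof}
Modulo $t$ this is GAGA. Both spaces are flat over $B$. For the second, this holds because $I\OO_{\mathbb{Y}_i}$ is locally zero or generated by a monomial in coordinates. So on both sides, the lifting of bundles and morphisms from $B_N$ to $B_{N+1}$ is governed by the cohomology of $\mathrm{Hom}$ bundles on the reduction modulo $t$. These groups agree by GAGA. This proves the equivalence modulo each $t^N$, and Grothendieck's existence theorem finishes the proof.
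\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.descent}]
Write $S(V)=(E,\theta)$ as in Section \ref{sec.period}, and let $\overline E$ be the sheaf of sections of $E$ on the analytic site of $X$. It is the equalizer of the direct images of $E|_{X_0}$ and $E|_{X_1}$, so it is coherent. Fix $x\in X(C)$, and let $q_i:Y_i\to U$ be as in Lemma \ref{lem.test}. By $v$-descent and the theorem on formal functions,
\begin{equation}\label{eq.formal}
\overline E{}^\wedge_x=\varprojlim_n\eq\bigl(H^0(F_{0,n},E)\rightrightarrows H^0(F_{1,n},E)\bigr).
\end{equation}
By Lemma \ref{lem.seminormal}, the same formula with $\OO$ in place of $E$ computes $\OO^\wedge_{X,x}$.

We first descend the bundle. Choose a basis of $\cM_x$, and restrict $\cE_{Y_i}$ and $\alpha$ to $\mathbb{F}_{i,n}$. By quasi-compactness, $t^a\alpha$ and $t^a\alpha^{-1}$ are morphisms of vector bundles for large $a$. By Lemma \ref{lem.gaga}, the bundle and $\alpha$ therefore come from $(P_{i,n})_B$. They satisfy the hypothesis of Lemma \ref{lem.bigcell}, by the last claim of Proposition \ref{prop.lattice}. We obtain a basis $e_1,\dots,e_r$ of $\cE_{Y_i}$ on each $\mathbb{F}_{i,n}$.

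The inclusions $P_{i,n}\subset P_{i,n+1}$ and the two maps $P_{1,n}\rightrightarrows P_{0,n}$ are defined over $\kappa$. Hence they all preserve these bases. Reducing modulo $t$, we get compatible bases of $E$ on the $F_{0,n}$ whose two pullbacks to $F_{1,n}$ agree. By \eqref{eq.formal}, they form a basis of $\overline E{}^\wedge_x$ over $\OO^\wedge_{X,x}$. So $\overline E$ is free of rank $r$ near $x$, and $q_0^*\overline E\to E|_{Y_0}$ is an isomorphism along the fibre over $x$. As $Y_0$ surjects onto $X_0|_U$ and $x$ was arbitrary, $\overline E$ is a vector bundle whose pullback to $X_0$ is $E|_{X_0}$. Thus $E=\overline E\otimes\hO$.

We now descend the Higgs field. Consider the finite-dimensional $\kappa$-algebras
\[
H_n=\eq\bigl(H^0(P_{0,n},\OO)\rightrightarrows H^0(P_{1,n},\OO)\bigr),
\]
and let $H'_m\subset H_m$ be the image of $R'\otimes_{A'}\kappa$. We have $\varprojlim_n H_n\otimes_\kappa C=\OO^\wedge_{X,x}$. In an inverse system of finite-dimensional vector spaces, the limit surjects onto the stable images. So for $n\gg m$ the image of $H_n\otimes C$ in $H_m\otimes C$ is $H'_m\otimes C$. The image of $H_n$ in $H_m$ is then $H'_m$.

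Let $g$ be the matrix with columns $\alpha(e_j)$. On $\mathbb{F}_{0,n}$ its entries lie in $H_n\otimes_\kappa B_\dR$, for every $n$. They therefore lie in $H'_n\otimes_\kappa B_\dR$. The same holds for $g^{-1}$, because the entries of $g-1$ are nilpotent. Put
\[
\Omega_m=H^0\bigl(P_{0,m},\Omega^1_{\cY_0/A'}|_{P_{0,m}}\bigr),
\]
and let $\Omega'_m\subset\Omega_m$ be the image of $\Omega^1_{R'/A'}\otimes_{A'}\kappa$. The matrix of $\nabla$ in the basis $e_j$ is $t\,g^{-1}dg$. By what we just showed, applied with $n=m+1$, its entries modulo $I^m$ lie in $\Omega'_m\otimes_\kappa B_\dR$. Since $\nabla$ preserves $\cE_{Y_0}$, they also lie in $\Omega_m\otimes_\kappa B$. Hence they lie in the intersection, which is $\Omega'_m\otimes_\kappa B$.

Reduce modulo $t$. For every $m$, the entries of $\theta$ modulo $\fm_x^m$ come from $\Omega^1_X/\fm_x^m\Omega^1_X$. These spaces are finite-dimensional, so the entries of $\theta$ come from $(\Omega^1_X)^\wedge_x$. By the theorem on formal functions, the image of $\theta$ in the coherent sheaf
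\[
\End(\overline E)\otimes\mathrm{coker}\bigl(\Omega^1_U\to q_{0*}\Omega^1_{Y_0}\bigr)
\]
vanishes at $x$. Forms on $X_0|_U$ inject into forms on $Y_0$, by generic smoothness. As $x$ was arbitrary, Lemma \ref{lem.seminormal} shows that $\theta$ is a section of $\End(\overline E)\otimes\cOm^1_X$. The same lemma gives $\theta\wedge\theta=0$.
\end{proof}

\subsection{Representations and their cohomology}

\begin{corollary}\label{cor.reps}
Theorems \ref{introthm.reps} and \ref{introthm.H1} hold for the functor $\rho\mapsto S(V_\rho)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop.reps} and Theorem \ref{thm.descent}, $S(V_\rho)$ lies in $\Higgs(X)$. The exact tensor functors
\[
\Rep_C(\Pi)\to\Higgs(X)\to\Higgs(X_\eh)\simeq\Vect(X_\proet)
\]
have composite $\rho\mapsto V_\rho$. This composite is fully faithful, with image closed under extensions. The second functor is fully faithful by Lemma \ref{lem.seminormal}. So the first is fully faithful, with image closed under extensions. In particular, it induces an isomorphism on groups of extensions of the unit object by $\rho$. These groups are the two sides of Theorem \ref{introthm.H1}.
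\end{proof}

Suppose that $X$ is normal and connected. Let $\pi:X'\to X$ be the fibre over $s$ of the resolution of $\cX_{\mathrm{red}}$ in Definition \ref{def.generic}. By generic smoothness, the exceptional divisor restricts to a divisor in $X'$. So $\pi$ is a resolution of $X$, and $\pi_*\OO_{X'}=\OO_X$.

\begin{corollary}\label{cor.normal}
A Higgs bundle $(E,\theta)\in\Higgs(X)$ comes from a representation of $\pi_1^\et(X)$ if and only if $\pi^*(E,\theta)$ comes, under $S_{X'}$, from a representation of $\pi_1^\et(X')$.
\end{corollary}
\begin{proof}
One direction is clear. For the other, write $(E,\theta)=S(V)$ and suppose that $\pi^*V=V_{\rho'}$. This bundle is trivial on each fibre of $\pi$. By Proposition \ref{prop.reps}, so is $\rho'$. A finite \'etale cover of $X'$ that is trivial on the fibres is trivial on their formal neighborhoods, so it comes from $X$. Hence $\rho'$ factors through a representation $\rho$ of $\pi_1^\et(X)$. By Theorem \ref{thm.descent}, $S(V_\rho)$ and $(E,\theta)$ both lie in $\Higgs(X)$. Their pullbacks to $X'$ are isomorphic, and $\pi^*$ is fully faithful on $\Higgs(X)$.
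\end{proof}

The next consequence applies in particular to the uniformizing Higgs bundle $\OO\oplus\Omega^1$. It uses that $\theta$ is a K\"ahler form and not only a reflexive one.

\begin{corollary}\label{cor.smooth}
Let $X$ be normal and proper, let $V$ be liftable, and write $S(V)=(E,\theta)$. If $\theta:T_X\to\End(E)$ has a left inverse on the smooth locus, then $X$ is smooth.
\end{corollary}
\begin{proof}
Let $j$ be the inclusion of the smooth locus. There, the dual of $\theta$ identifies $\Omega^1$ with the image of an idempotent endomorphism of $\End(E)$. By normality the idempotent extends to $X$. Its image is a vector bundle $N$, and $N=j_*j^*\Omega^1_X$. Theorem \ref{thm.descent} gives a map $N\to\cOm^1_X$ that is inverse to the inclusion $\cOm^1_X\subset N$. So $\cOm^1_X$ is locally free. At a point $x$ of local dimension $d$, there are then $f_1,\dots,f_d\in\fm_x$ and derivations $\delta_i$ with $\delta_i(f_j)=\delta_{ij}$. By Zariski's lemma \cite[Theorem 2]{Lip}, $\OO^\wedge_{X,x}$ is a power series ring in the $f_j$ over a subring. That subring is local, reduced and of dimension zero, so it is a field.
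\end{proof}

Finally, we show that the hypotheses of Theorem \ref{thm.descent} are needed.

\begin{example}\label{ex.cone}
Let $X\subset\mathbb{P}^3$ be the cone over a smooth plane quartic $F$, and let $\pi:X'\to X$ be the blowup of the vertex. Then $X$ is normal and $R^1\pi_*\OO=\bigoplus_{j\ge0}H^1(F,\OO(j))$. For $m\gg0$, a nonzero class in the summand $H^1(F,\OO(1))$ lifts to an extension
\[
0\to\pi^*\OO(m)\to E'\to\OO\to0
\]
on $X'$. It splits on $F$, so by blowup excision $E'$ defines a vector bundle on $X_\eh$. If $E'$ came from $X$, the sequence would descend and would split near the vertex, contrary to the choice of the class. So $(E',0)$ does not lie in $\Higgs(X)$. The corresponding pro-\'etale bundle has zero Sen field, and yet it lifts to $\BB^+_\dR$ on no neighborhood of the vertex.
\end{example}

\begin{example}\label{ex.cusp}
Let $X$ be a curve with one ordinary cusp whose normalization is an elliptic curve. The two curves have the same fundamental group. Some unipotent representation of rank two has as its Higgs field a nonzero multiple of the invariant differential. But every K\"ahler form on $X$ pulls back to a form that vanishes above the cusp.
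\end{example}

\begin{warning}
One cannot replace $\cOm^\bullet_X$ by $\Omega^\bullet_X$. Glue two elliptic curves transversally at a point, with local parameters $z_1,z_2$ on the two branches. The fundamental group is the free profinite product of theirs. Take a rank two representation that is upper unipotent on the first factor and lower unipotent on the second, with nonzero Higgs field on each. The two Higgs fields have noncommuting values $N_1\,dz_1$ and $N_2\,dz_2$ at the node. For any local lift of $\theta$ to $\Omega^1_X$, the form $\theta\wedge\theta$ has the nonzero value $[N_1,N_2]\,dz_1\wedge dz_2$ there.
\end{warning}

\end{document}
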